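\documentclass[preprint,10pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks=true]{hyperref}
\biboptions{square,comma,sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{Reduction Based Proof of Transverse Instability for Periodic Waves of Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed orbits of a travelling wave reduction describe periodic waves, but do not in general decide their stability. This article derives instability in the parent equation from the reduced dynamics for $i\psi_t+\Delta\psi+f(|\psi|^2)\psi=0$ in the plane, with no restriction on amplitude, period, or phase. In a defocusing medium, every periodic wave is transversely unstable if $1/(\rho^2|f'(\rho)|)$ is convex and is nowhere locally proportional to $\rho$. This covers all power laws and the standard saturable, logarithmic, and defocusing cubic--quintic models. The unstable modes have the period of the wave, and the convexity condition is sharp for such modes. For every nonconstant real analytic $f$, including competing nonlinearities, all waves with nontrivial phase outside a closed null set of parameters are unstable to perturbations of at most twice their period. For smooth nonlinearities, each of these spectral instabilities implies nonlinear orbital instability. Earlier theorems for general nonlinearities established instability in the small amplitude and large period limits. The proofs use a comparison principle for phase plane orbits, a logarithmic reference orbit, and analytic continuation in the angular momentum.
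\end{abstract}
\end{frontmatter}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Nonlinear Schr\"odinger (NLS) equations govern wave envelopes in optical media, Bose--Einstein condensates, and plasmas \cite{sulem}. The response of the medium enters through a function $f$ of the intensity, which may be a power, may saturate, or may contain competing terms. For any such response, a travelling wave ansatz gives a planar Hamiltonian system whose closed orbits generate periodic wave trains. Whether a wave train survives in a medium with a second spatial direction is a separate question.

Saha and Ray \cite{saha} organize the analysis of such waves as a hierarchy leading from existence and orbital interpretation to stability and validation in the parent partial differential equation (PDE). They stress that the reduced phase plane does not by itself settle temporal stability. They identify the weak link between reduced and full dynamics as a main gap, and call for stability classifications over entire parameter domains that include transverse perturbations.

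Most of the available evidence concerns the cubic equation. Carter and Segur \cite{carter} found that all waves with trivial phase are transversely unstable. Hakkaev, Stanislavova, and Stefanov \cite{hakkaev} and Bittencourt Moraes and Natali \cite{natali} proved instability for real profiles with focusing power nonlinearities. For nontrivial phase, the computations of Thelwell, Carter, and Deconinck \cite{thelwell} and the modulation theory of Ablowitz, Cole, and Rumanov \cite{ablowitz} indicate that all cubic waves are unstable. Gallay and H\u{a}r\u{a}gu\c{s} \cite{gallay} proved that the second variation of the energy at a cubic wave has exactly one negative eigenvalue. Together with the criterion of Rousset and Tzvetkov \cite{rousset}, their count implies transverse instability, so the cubic case is not claimed as new here.

For general $f$, Leisman, Bronski, Johnson, and Marangell \cite{leisman} obtained long wavelength criteria in terms of moments of the profile. The closest work is that of Audiard and Rodrigues \cite{audiard}, who treat a larger, quasilinear class. They derive criteria from the Hessian of an action integral and prove spectral instability in the small amplitude and large period regimes. Between these regimes the criteria must be evaluated wave by wave. To our knowledge, instability of all waves with nontrivial phase has not been proved for defocusing power laws or saturable media beyond the cubic case.

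This article removes the restriction to limiting regimes for the semilinear equation. It gives a sharp convexity condition on a defocusing response under which every periodic wave is unstable to perturbations of its own period. It also proves that almost every wave is unstable for an arbitrary nonconstant analytic response. Both conclusions extend to the nonlinear evolution.

The article is organized as follows. Section~\ref{sec:framework} sets up the reduction and states the results. Section~\ref{sec:example} treats real profiles and focusing media. Section~\ref{sec:comparison} develops the comparison principle for defocusing media, and Section~\ref{sec:parameters} analyzes the parameter space. Section~\ref{sec:nonlinear} passes to the full PDE. Section~\ref{sec:families} applies the results to standard models, and Sections~\ref{sec:future} and~\ref{sec:conclusions} give open problems and conclusions.

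\section{Reduction Based Stability Framework}
\label{sec:framework}

\subsection{From the governing PDE to the profile equation}

Consider
\begin{equation}
i\psi_t+\psi_{xx}+\psi_{yy}+f(|\psi|^2)\psi=0,
\label{eq:nls}
\end{equation}
with a real function $f\in C^1(0,\infty)$. For profiles that have zeros, we also assume that $f$ is continuous at $0$ and that $\rho f'(\rho)\to0$ as $\rho\to0$. Galilean invariance reduces a travelling wave to $\psi=e^{i\omega t}\phi(x)$, where
\begin{equation}
\phi''=(\omega-f(\rho))\phi,\qquad \rho=|\phi|^2.
\label{eq:profile}
\end{equation}
With $F'=f$, the first integrals are
\[
J=\IM(\bar\phi\phi'),\qquad E=|\phi'|^2-\omega\rho+F(\rho).
\]
A \emph{periodic wave} is a solution for which $\rho$ is nonconstant and periodic. Let $T$ be the minimal period of $\rho$. We place a maximum of $\rho$ at $x=0$ and take $\phi(0)>0$. Uniqueness for Eq.~\eqref{eq:profile} then gives
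\[
\phi(-x)=\overline{\phi(x)},\qquad \phi(x+T)=e^{i\alpha}\phi(x)
\]
for some real $\alpha$. The phase is \emph{trivial} if $J=0$. Otherwise we may assume $J>0$, after reflecting $x$.

\subsection{Linearization and reflection symmetry}

Setting $\psi=e^{i\omega t}(\phi+w)$ and linearizing gives $iw_t=Lw-w_{yy}$, where
\[
Lw=-w''+(\omega-f(\rho))w-2f'(\rho)\phi\RE(\bar\phi w).
\]
This operator is real linear, and $L\phi'=L(i\phi)=0$. For $\sigma=\pm$, let $X_\sigma$ be the real Hilbert space of functions satisfying $w(x+T)=\sigma e^{i\alpha}w(x)$, with inner product $(w,\tilde w)=\RE\int_0^Tw\overline{\tilde w}\,dx$. Perturbations in $X_+$ are \emph{co-periodic}, and those in $X_-$ are \emph{period doubling}.

The self-adjoint operator $L$ commutes with $w(x)\mapsto\overline{w(-x)}$. If $X_\sigma^e$ denotes the fixed space of this reflection, then $X_\sigma=X_\sigma^e\oplus iX_\sigma^e$. On $X_\sigma^e$ define
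\[
A_\sigma u=Lu,\qquad B_\sigma v=-iL(iv).
\]
These operators have compact resolvents and a bounded difference. Denote their lowest eigenvalues by $a_\sigma$ and $b_\sigma$. A perturbation $w=e^{\lambda t}(u+iv)\cos ky$ with $u,v\in X_\sigma^e$ solves the linearized equation when
\begin{equation}
\lambda u=(B_\sigma+k^2)v,\qquad \lambda v=-(A_\sigma+k^2)u.
\label{eq:spectral}
\end{equation}
Complex eigenvalues are defined by complexifying this system. The next lemma is a standard variational argument \cite{vk,grillakis}.

\begin{lemma}
\label{lem:var}
If $\min(a_\sigma,b_\sigma)<-k^2<\max(a_\sigma,b_\sigma)$, then Eq.~\eqref{eq:spectral} has an eigenvalue $\lambda>0$. If $-k^2\le\min(a_\sigma,b_\sigma)$, it has no eigenvalue with $\RE\lambda\ne0$.
\end{lemma}

\begin{proof}
Write $A=A_\sigma+k^2$ and $B=B_\sigma+k^2$. For the first claim, the substitution $(u,v)\mapsto(v,-u)$ allows us to assume that $B>0$ and that $A$ has a negative direction. Minimize $(Au,u)$ subject to $(B^{-1}u,u)=1$. The constraint gives $\|u\|^2\le(Bu,u)^{1/2}$, so
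\[
(Au,u)\ge(Bu,u)-\|A-B\|\,(Bu,u)^{1/2}.
\]
Minimizing sequences are therefore bounded in $H^1$, and a negative minimum $-\lambda^2$ is attained. The minimizer satisfies $Au=-\lambda^2B^{-1}u$. Taking $v=\lambda B^{-1}u$ solves Eq.~\eqref{eq:spectral}.

For the second claim, the Hermitian form $(Au,u)+(Bv,v)$ is conserved. It must vanish on an eigenvector with $\RE\lambda\ne0$. Since $A,B\ge0$, this forces $Au=Bv=0$, and hence $u=v=0$.
\end{proof}

\subsection{Reduced phase space in the phase variable}
\label{sec:binet}

Let $J>0$. As in Binet's treatment of central forces, we use $\theta=\arg\phi$ as the independent variable and $z=1/\rho$ as the unknown. Dots denote derivatives in $\theta$, and $d\theta=Jz\,dx$. The identity $(\rho')^2=4(\rho|\phi'|^2-J^2)$ becomes
\begin{equation}
\dot z^2=P(z),\qquad P(z)=\frac{4}{J^2}\bigl(Ez+\omega-zF(1/z)\bigr)-4z^2.
\label{eq:P}
\end{equation}
Differentiation gives
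\begin{equation}
P''=2\gamma-8,\qquad \gamma(z)=-\frac{2\rho^3f'(\rho)}{J^2}.
\label{eq:gamma}
\end{equation}

Call $P\in C^2[z_-,z_+]$ \emph{admissible} if it is positive in the interior and has simple zeros at $z_\pm$. Every periodic wave with $J>0$ gives an admissible $P$. For any admissible $P$, define $\gamma=4+P''/2$. The solution of $\ddot z=P'(z)/2$ starting from rest at $z_-$ reaches $z_+$ at some $\theta=\Theta$, and $h=\dot z$ satisfies
\begin{equation}
\ddot h=(\gamma-4)h,\qquad h>0\ \text{on }(0,\Theta),\qquad h(0)=h(\Theta)=0.
\label{eq:h}
\end{equation}
Its derivative $\dot h=P'(z)/2$ is nonzero at both ends.

Now write $w=\phi W$ with $W=U+iV$. Using $\bar\phi\phi'=\rho'/2+iJ$ and $\rho''/2=|\phi'|^2+(\omega-f)\rho$, an integration by parts gives
\[
(Lw,w)=\int_0^T\bigl(\rho|W'|^2+2J\IM(\overline WW')-2\rho^2f'U^2\bigr)dx.
\]
On each symmetry class the integrand is even, so it suffices to work on $0\le\theta\le\Theta$. The symmetries impose the following conditions.
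\begin{center}
\begin{tabular}{lcccc}
\toprule
Class & $X_+^e$ & $iX_+^e$ & $X_-^e$ & $iX_-^e$\\
Lowest eigenvalue & $a_+$ & $b_+$ & $a_-$ & $b_-$\\
\midrule
At $\theta=0$ & $V=0$ & $U=0$ & $V=0$ & $U=0$\\
At $\theta=\Theta$ & $V=0$ & $U=0$ & $U=0$ & $V=0$\\
\bottomrule
\end{tabular}
\end{center}
In every class $UV$ vanishes at the ends. The Rayleigh quotient of $L$ therefore equals $J^2Q/N$, where
\begin{equation}
Q=\int_0^\Theta\bigl(\dot U^2+(\gamma-4)U^2+(\dot V+2U)^2\bigr)d\theta,
\qquad N=\int_0^\Theta\frac{U^2+V^2}{z^2}\,d\theta.
\label{eq:Q}
\end{equation}

\begin{lemma}
\label{lem:index}
For $J>0$, the following statements hold.
\begin{enumerate}
\item[(i)] $b_+=0$.
\item[(ii)] $a_+<0$ if and only if the form
\begin{equation}
q[U]=\int_0^\Theta\bigl(\dot U^2+(\gamma-4)U^2\bigr)d\theta+\frac4\Theta\Bigl(\int_0^\Theta U\,d\theta\Bigr)^2
\label{eq:q}
\end{equation}
takes a negative value on $H^1(0,\Theta)$.
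\item[(iii)] $a_-$ and $b_-$ are negative simple eigenvalues of $A_-$ and $B_-$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:h}, $h$ is the Dirichlet ground state of $-\partial_\theta^2+\gamma-4$. Thus $Q\ge0$ whenever $U$ vanishes at both ends. Equality holds at $(U,V)=(0,1)$, which proves (i). Minimizing $Q$ over $V\in H_0^1$ makes $\dot V+2U$ constant and gives $q[U]$, which proves (ii).

In either period doubling class, $Q\ge0$ on a subspace of codimension one, so there is at most one negative eigenvalue. Only one condition is imposed on $V$, so we may choose $\dot V=-2U$. The remaining form has a negative direction when $U$ is free at one end. Otherwise $h$ would be a minimizer and would satisfy $\dot h=0$ at that end.
\end{proof}

\subsection{From phase space structure to temporal instability}

Where $f'<0$, define
\[
m(\rho)=\frac{1}{\rho^2|f'(\rho)|}.
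\]

\begin{theorem}
\label{thm:all}
Let $\phi$ be a periodic wave, and let $I$ be the set of positive values of $|\phi|^2$. Assume one of the following conditions on $I$.
\begin{enumerate}
\item[(a)] $f'\ge0$ and $f'\not\equiv0$.
\item[(b)] $f'<0$, and $m$ is convex and is not a constant multiple of $\rho$.
\end{enumerate}
Then $a_+<0=b_+$. With $k_0=\sqrt{-a_+}$, the co-periodic problem \eqref{eq:spectral} has a positive eigenvalue for every $0<k<k_0$, and no eigenvalue with positive real part for $k\ge k_0$.
\end{theorem}

Case (a) is elementary. The main content is case (b), whose conditions on $m$ cannot be dropped.

\begin{theorem}
\label{thm:sharp}
Suppose that $f$ is $C^3$ near $\rho_0>0$, with $f'(\rho_0)<0$ and $m''(\rho_0)<0$. Then there are periodic waves, with intensity arbitrarily close to $\rho_0$, that have no unstable co-periodic eigenvalue for any $k\ge0$. If $f'<0$ and $m$ is proportional to $\rho$, every periodic wave with $J\ne0$ has this property.
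\end{theorem}

Allowing period doubling removes the structural conditions on $f$ for almost all waves. Up to symmetries, the waves with $J>0$ are parametrized by $(z_-,z_+,J^{-2})$ in an open set $\mathcal D\subset\mathbb R^3$, described in Section~\ref{sec:parameters}.

\begin{theorem}
\label{thm:generic}
Let $f$ be real analytic and nonconstant on $(0,\infty)$. There is a relatively closed set $\mathcal Z\subset\mathcal D$ of Lebesgue measure zero with the following property. For every wave in $\mathcal D\setminus\mathcal Z$, there is a sign $\sigma$ such that Eq.~\eqref{eq:spectral} has a positive eigenvalue for an open interval of $k>0$.
\end{theorem}

\begin{theorem}
\label{thm:nonlinear}
Suppose that Eq.~\eqref{eq:spectral} has a positive eigenvalue for some $\sigma$ and some $k>0$, and that $\psi\mapsto f(|\psi|^2)\psi$ is $C^4$ near the range of $\phi$. Put $p=1$ if $\sigma=+$ and $p=2$ if $\sigma=-$. Let $\mathcal X$ be the $H^2$ space of functions satisfying
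\[
w(x+pT,y)=e^{ip\alpha}w(x,y),\qquad w(x,y+2\pi/k)=w(x,y).
\]
Then there is $\eta_0>0$ such that solutions of Eq.~\eqref{eq:nls} starting arbitrarily close to $\phi$ in $\mathcal X$ reach a distance at least $\eta_0$ from
\[
\mathcal O=\{e^{i\beta}\phi(\cdot+x_0):\beta,x_0\in\mathbb R\}.
\]
\end{theorem}

\section{Representative Example: Real Profiles and Focusing Media}
\label{sec:example}

The prototype $R''=R-R^3$ of Ref.~\cite{saha} has $J=0$ and $f(\rho)=\rho$. The following argument covers it, and proves Theorem~\ref{thm:all} in every case except (b) with $J>0$.

For $J=0$ the profile is real, and $L(w_1+iw_2)=L_1w_1+iL_2w_2$ for real $w_1,w_2$, where
\[
L_2=-\partial_x^2+\omega-f,\qquad L_1=L_2-2\rho f',\qquad L_1\phi'=L_2\phi=0.
\]
On $(0,T/2)$ we have $\phi>0>\phi'$. In $iX_+^e$, the component $w_1$ is odd and $w_2$ is even. If $\phi$ has no zero, then $\alpha=0$, and $w_1$ and $w_2$ satisfy Dirichlet and Neumann conditions, respectively, on $[0,T/2]$. If $\phi$ changes sign, then $\phi(T/2)=0$ and $\alpha=\pi$, and the two conditions at $T/2$ are interchanged. In both cases $\phi'$ and $\phi$ are the corresponding ground states. Hence $b_+=0$.

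For every $J$, we have $\phi\in X_+^e$ and
\[
(L\phi,\phi)=-2\int_0^T\rho^2f'(\rho)\,dx.
\]
This is negative under (a). For $J=0$, we also have $i\phi'\in X_+^e$ and
\[
(L(i\phi'),i\phi')=2\int_0^T\rho f'(\rho)(\phi')^2\,dx,
\]
which is negative under (b). In these cases $a_+<0=b_+$, by Lemma~\ref{lem:index}(i) when $J>0$, and Lemma~\ref{lem:var} applies.

In a defocusing medium with nontrivial phase, the operator no longer separates into scalar problems. The sign of $a_+$ must then be extracted from the whole orbit.

\section{Phase Space Comparison for Defocusing Media}
\label{sec:comparison}

The argument has three steps. We express the minimum of $q$ as an integral over the orbit, show that this integral is monotone in $P$, and compare the given orbit with a reference orbit for which its sign can be determined.

\subsection{An orbit integral for the second variation}

For an admissible $P$ and an affine function $\ell(z)$, set
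\begin{equation}
S_P(\ell)=\lim_{\delta\to0}\left\{\int_{z_-+\delta}^{z_+-\delta}\Bigl(\frac{(\ell')^2}{4P^{1/2}}+\frac{\ell^2}{P^{3/2}}\Bigr)dz+\Bigl[\frac{2\ell^2}{P'P^{1/2}}\Bigr]_{z_-+\delta}^{z_+-\delta}\right\}.
\label{eq:S}
\end{equation}
This finite part integral plays the role of the action Hessians in Refs.~\cite{gallay,audiard,bmr}.

\begin{lemma}
\label{lem:S}
The limit \eqref{eq:S} exists, and
\[
-S_P(\ell)=\min\bigl\{q[U]:U\in C^2[0,\Theta],\ \dot hU+\ell(z)=0\text{ at }\theta=0,\Theta\bigr\}.
\]
In particular, $q$ has a negative direction if and only if $S_P(\ell)>0$ for some $\ell$.
\end{lemma}

\begin{proof}
Put $e=h\dot U-\dot hU=h^2\,\partial_\theta(U/h)$. Equation~\eqref{eq:h} and $\partial_\theta\ell=\ell'h$ give, on $(0,\Theta)$,
\[
\dot U^2+(\gamma-4)U^2=\frac{(e-\ell)^2}{h^2}-\frac{\ell^2}{h^2}-2\ell'U+\partial_\theta\frac{\dot hU^2+2\ell U}{h}.
\]
Near the ends,
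\[
\frac{\dot hU^2+2\ell U}{h}=\frac{(\dot hU+\ell)^2}{h\dot h}-\frac{\ell^2}{h\dot h}.
\]
The end conditions make the first term on the right tend to zero. They also make $(e-\ell)/h$ bounded. Integrate over $z_-+\delta\le z\le z_+-\delta$, using $d\theta=P^{-1/2}dz$ and $h\dot h=P'P^{1/2}/2$. Letting $\delta\to0$ shows that the limit \eqref{eq:S} exists. Completing the square in $\int U$ gives
\[
q[U]=\int_0^\Theta\frac{(e-\ell)^2}{h^2}\,d\theta+\frac4\Theta\Bigl(\int_0^\Theta U\,d\theta-\frac{\ell'\Theta}4\Bigr)^2-S_P(\ell).
\]

To obtain equality, solve $\ddot U-(\gamma-4)U=\ell'$ with $U(0)=-\ell(z_-)/\dot h(0)$. Then $\dot e=\ell'h$ and $e(0)=\ell(z_-)$, so $e=\ell$ and both end conditions hold. Adding a multiple of $h$ leaves $e$ unchanged and makes the second square vanish.

Finally, every $U\in C^2$ satisfies the end conditions for exactly one affine $\ell$, and $C^2$ is dense in $H^1$.
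\end{proof}

\subsection{Comparison of closed orbits}

\begin{lemma}
\label{lem:compare}
Let $P\le P_*$ be admissible on the same interval, with $P'(z_\pm)=P_*'(z_\pm)$. Then $S_P(\ell)\ge S_{P_*}(\ell)$. The inequality is strict if $P\not\equiv P_*$ and $\ell\not\equiv0$.
\end{lemma}

\begin{proof}
At distance $\delta$ from an end, $P_*/P$ and $P_*'/P'$ are $1+O(\delta)$. The boundary terms in Eq.~\eqref{eq:S} therefore differ by $O(\delta^{1/2})$. Hence
\[
S_P(\ell)-S_{P_*}(\ell)=\int_{z_-}^{z_+}\Bigl(\frac{(\ell')^2}4\bigl(P^{-1/2}-P_*^{-1/2}\bigr)+\ell^2\bigl(P^{-3/2}-P_*^{-3/2}\bigr)\Bigr)dz.
\]
The integrand is integrable and nonnegative. It is positive wherever $P<P_*$ and $\ell\ne0$.
\end{proof}

Geometrically, the closed orbit $\dot z^2=P$ lies inside $\dot z^2=P_*$, with the same curvature at both turning points. A negative direction for the outer orbit forces one for the inner orbit.

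\begin{lemma}
\label{lem:majorant}
Let $P$ be admissible, with $\gamma>0$ and $1/\gamma$ convex. Then there is a $P_*$ as in Lemma~\ref{lem:compare} for which $1/\gamma_*$ is positive and affine, where $\gamma_*=4+P_*''/2$.
\end{lemma}

\begin{proof}
Write $z_\pm=z_c\pm d$. For $|\beta|<1$, the centroid of the density $(1+\beta(z-z_c)/d)^{-1}$ on $[z_-,z_+]$ is continuous in $\beta$. It tends to $z_\mp$ as $\beta\to\pm1$, because the mass diverges at that end. A positive multiple $\gamma_*$ of one of these densities thus satisfies
\[
\int_{z_-}^{z_+}(\gamma_*-\gamma)\,dz=\int_{z_-}^{z_+}z(\gamma_*-\gamma)\,dz=0.
\]
Define $D$ by $D''=2(\gamma_*-\gamma)$ and $D(z_-)=D'(z_-)=0$. The two moment conditions give $D(z_+)=D'(z_+)=0$.

By convexity, $\{D''<0\}=\{1/\gamma<1/\gamma_*\}$ is an interval, possibly empty. On either side of it, $D$ is convex with a double zero at the outer end, so $D\ge0$ there. On the interval itself, $D$ is concave with nonnegative end values. Therefore $D\ge0$ throughout, and $P_*=P+D$ has the required properties.
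\end{proof}

\subsection{The logarithmic reference orbit}

\begin{lemma}
\label{lem:log}
Let $P$ be admissible, with $1/\gamma$ positive, affine, and nonconstant. Then $q[U]<0$ for some $U\in C^2[0,\Theta]$.
\end{lemma}

\begin{proof}
Write $\gamma=\kappa/\zeta$, where $\kappa>0$ and $\zeta=\pm(z-z_0)>0$. After replacing $\theta$ by $\Theta-\theta$ if necessary, $\zeta$ is increasing and $h=\dot\zeta$. Integrating Eq.~\eqref{eq:h} gives
\begin{equation}
\ddot\zeta=\kappa\log\zeta-4\zeta+\text{const}.
\label{eq:log}
\end{equation}
Let $\av{\cdot}$ denote the average over $[0,\Theta]$. Put $\bar\zeta=\av\zeta$ and $H=1/\av{1/\zeta}$, so that $0<H<\bar\zeta$.

\smallskip\noindent\textbf{Test function.}
Multiplying Eq.~\eqref{eq:log} by $\zeta-\bar\zeta$ yields
\[
\av{\dot\zeta^2}=4\av{(\zeta-\bar\zeta)^2}-\kappa\av{\Phi(\zeta)},\qquad \Phi(r)=(r-\bar\zeta)\log r.
\]
Also $\av{(\zeta-H)^2/\zeta}=\bar\zeta-H$. Since $q[U]/\Theta=\av{\dot U^2+\gamma U^2-4(U-\av U)^2}$, we obtain
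\begin{equation}
q[\zeta-H]=\kappa\Theta\bigl(\bar\zeta-H-\av{\Phi(\zeta)}\bigr).
\label{eq:test}
\end{equation}
It remains to prove that $\av{\Phi(\zeta)}>\bar\zeta-H$.

\smallskip\noindent\textbf{Shape of the orbit.}
Put $\tau=\pi\theta/\Theta$ and $\xi=-\cos\tau$. The Wronskian $\mathcal W=\dot h\sin\tau-(\pi/\Theta)h\cos\tau$ vanishes at both ends, and
\begin{equation}
\dot{\mathcal W}=\bigl(\gamma-4+\pi^2/\Theta^2\bigr)h\sin\tau.
\label{eq:wronskian}
\end{equation}
The first factor is strictly decreasing in $\theta$. It therefore changes sign exactly once, from positive to negative, and $\mathcal W>0$ in the interior. Thus $d\zeta/d\xi=(\Theta/\pi)h/\sin\tau$ is positive and strictly increasing. Hence $\zeta$ is an increasing, strictly convex function of $\xi$.

\smallskip\noindent\textbf{Harmonic comparison profile.}
Let $\zeta_0=\bar\zeta+\beta\xi$, where $\beta=(\bar\zeta^2-H^2)^{1/2}$. Then $\zeta_0>0$, and
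\begin{equation}
\av{\zeta_0}=\av\zeta,\qquad \av{1/\zeta_0}=(\bar\zeta^2-\beta^2)^{-1/2}=\av{1/\zeta}.
\label{eq:moments}
\end{equation}
An integration by parts in $\tau$ gives
\[
\av{\Phi(\zeta_0)}=\Bigl\langle\frac{\beta^2\sin^2\tau}{\zeta_0}\Bigr\rangle
=\Bigl\langle\frac{\beta^2-(\zeta_0-\bar\zeta)^2}{\zeta_0}\Bigr\rangle=\bar\zeta-H.
\]

\smallskip\noindent\textbf{Crossing argument.}
We compare $\av{\Phi(\zeta)}$ and $\av{\Phi(\zeta_0)}$ by counting sign changes, following the idea of Karlin and Novikoff \cite{karlin}. The difference $\zeta-\zeta_0$ is strictly convex in $\xi$ and has mean zero, so it changes sign once or twice. Suppose that it changes sign once, at a common value $r_1$. Both profiles are increasing, so
\[
(\zeta-\zeta_0)\Bigl(\frac1{r_1^2}-\frac1{\zeta\zeta_0}\Bigr)
\]
has a constant sign and is not identically zero. Its mean vanishes by Eq.~\eqref{eq:moments}, a contradiction. There are consequently two crossings, at common values $r_1<r_2$, and the sign pattern is $(+,-,+)$.

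Choose constants $c_1,c_2$ so that $\Psi(r)=\Phi(r)+c_1r+c_2/r$ satisfies $\Psi'(r_1)=\Psi'(r_2)=0$. In the variable $u=r^{-2}$,
\[
\Psi'(r)=-\tfrac12\log u-\bar\zeta\sqrt u+1+c_1-c_2u
\]
is strictly convex. Hence $\Psi'$ is negative on $(r_1,r_2)$ and positive outside $[r_1,r_2]$. At each $\xi$, the values $\zeta$ and $\zeta_0$ lie in the same one of the three intervals determined by $r_1$ and $r_2$. Therefore
\[
\Psi(\zeta)-\Psi(\zeta_0)=\int_{\zeta_0}^{\zeta}\Psi'(r)\,dr>0
\]
except at the crossings. Averaging and using Eq.~\eqref{eq:moments} gives $\av{\Phi(\zeta)}>\av{\Phi(\zeta_0)}=\bar\zeta-H$. The expression \eqref{eq:test} is thus negative.
\end{proof}

\subsection{Instability at all amplitudes}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Section~\ref{sec:example}, only case (b) with $J>0$ remains. Equation~\eqref{eq:gamma} gives
\[
\frac1{\gamma(z)}=\frac{J^2}2\,z\,m(1/z).
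\]
The transformation $m\mapsto z\,m(1/z)$ preserves convexity. Thus $\gamma$ is positive and nonconstant, and $1/\gamma$ is convex. Let $P_*$ be given by Lemma~\ref{lem:majorant}.

If $\gamma_*$ is nonconstant, Lemmas~\ref{lem:log} and~\ref{lem:S} provide an $\ell$ with $S_{P_*}(\ell)>0$. Lemma~\ref{lem:compare} then gives $S_P(\ell)>0$.

If $\gamma_*$ is constant, the half period of the reference orbit satisfies $\pi^2/\Theta_*^2=4-\gamma_*$. Its form $q$ vanishes at $U=\cos(\pi\theta/\Theta_*)$. By Lemma~\ref{lem:S}, $S_{P_*}(\ell)\ge0$ for some $\ell\not\equiv0$. Since $\gamma$ is nonconstant, $P\not\equiv P_*$, and again $S_P(\ell)>0$.

Lemmas~\ref{lem:S} and~\ref{lem:index} now give $a_+<0=b_+$. Lemma~\ref{lem:var} completes the proof.
\end{proof}

\section{Parameter Space Analysis for General Nonlinearities}
\label{sec:parameters}

Put $\epsilon=J^{-2}$ and $g(z)=-2\rho^3f'(\rho)$, so that $\gamma=\epsilon g$. The constants $E$ and $\omega$ control the affine part of $P$ in Eq.~\eqref{eq:P}. They are therefore determined by $\epsilon$ and the turning points $z_\pm=z_c\pm d$. The integral formula for a second divided difference gives
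\[
P(z)=(z-z_-)(z_+-z)\bigl(4-\epsilon\tilde g(z)\bigr),
\]
where
\[
\tilde g(z)=2\int_0^1\!\!\int_0^{1-u}g\bigl(uz_-+vz_++(1-u-v)z\bigr)\,dv\,du.
\]
Define
\[
\widetilde{\mathcal D}=\{(z_-,z_+,\epsilon):0<z_-<z_+,\ \ 4-\epsilon\tilde g>0\text{ on }[z_-,z_+]\}.
\]
This set is open. It is connected because each fibre over $(z_-,z_+)$ is an interval containing $\epsilon=0$. The periodic waves with $J>0$, for all frequencies, correspond exactly to $\mathcal D=\widetilde{\mathcal D}\cap\{\epsilon>0\}$. The forms \eqref{eq:Q} are defined on all of $\widetilde{\mathcal D}$, and the proof of Lemma~\ref{lem:index} applies to $Q/N$ there.

With $z=z_c-d\cos s$ for $0\le s\le\pi$, we have $\dot s=\Omega:=(4-\epsilon\tilde g)^{1/2}$, and
\begin{equation}
Q=\int_0^\pi\Bigl(\Omega|W_s|^2+2\IM(\overline WW_s)+\frac{\epsilon g}{\Omega}U^2\Bigr)ds,
\qquad N=\int_0^\pi\frac{|W|^2}{\Omega z^2}\,ds.
\label{eq:Qs}
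\end{equation}

\subsection{Period doubling and generic instability}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
If $\rho^2f'$ is constant, that constant is nonzero. Theorem~\ref{thm:all} then applies to every wave, and we take $\mathcal Z=\emptyset$. Assume from now on that $zg(z)=-2\rho^2f'(\rho)$ is nonconstant.

Let $\mu_a$ and $\mu_b$ be the minima of $Q/N$ in the two period doubling classes. On $\mathcal D$ they equal $\epsilon a_-$ and $\epsilon b_-$. The forms \eqref{eq:Qs} have fixed domains, and their coefficients depend analytically on the parameters, uniformly in $s$. By Lemma~\ref{lem:index}(iii), both minima are simple eigenvalues. They are therefore real analytic on $\widetilde{\mathcal D}$ \cite{kato}.

At $\epsilon=0$ we have $s=2\theta$, $\Theta=\pi/2$, and $z=z_-\cos^2\theta+z_+\sin^2\theta$. In terms of $Z=e^{i\theta}W$,
\[
Q=\int_0^{\pi/2}\bigl(|\dot Z|^2-|Z|^2\bigr)d\theta.
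\]
In the class $X_-^e$, the function $Z$ is real at both ends. Its imaginary part contributes a nonnegative amount, by Wirtinger's inequality, and its real part is unconstrained. The positive function $Y=\sqrt z$ satisfies Neumann conditions and
\[
-\ddot Y-Y=-z_-z_+\,Y/z^2,
\]
so it is the ground state. Multiplication by $i$ exchanges the two classes and preserves $Q$ and $N$ at $\epsilon=0$. Hence $\mu_a=\mu_b=-z_-z_+$, with eigenfunctions
\[
W_a=\sqrt z\,e^{-is/2},\qquad W_b=iW_a.
\]

The derivative of each eigenvalue is $(\partial_\epsilon Q-\mu\,\partial_\epsilon N)/N$, evaluated at its eigenfunction. All terms in Eq.~\eqref{eq:Qs} except the one containing $U^2$ agree on $W_a$ and $W_b$. Since $U_a^2-U_b^2=z\cos s$,
\begin{equation}
\partial_\epsilon(\mu_a-\mu_b)\big|_{\epsilon=0}=\frac1{2N[W_a]}\int_0^\pi z\,g(z)\cos s\,ds.
\label{eq:split}
\end{equation}
As $d\to0$, the integral equals $-\frac\pi2d\,(zg)'(z_c)+O(d^2)$. It is nonzero for a suitable $z_c$ and small $d$.

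Thus $\mu_a-\mu_b$ is a nontrivial analytic function on the connected set $\widetilde{\mathcal D}$. Its zero set $\mathcal Z$ in $\mathcal D$ is relatively closed and has measure zero. Outside $\mathcal Z$, the numbers $a_-$ and $b_-$ are distinct and negative. Lemma~\ref{lem:var} gives a positive eigenvalue whenever $k^2$ lies strictly between $-a_-$ and $-b_-$.
\end{proof}

Analyticity in $\epsilon$ alone needs only $f\in C^1$. For any such $f$ and any turning points at which the integral in Eq.~\eqref{eq:split} is nonzero, the same proof gives instability for all admissible $J$ outside a discrete set.

\subsection{Sharpness of the convexity condition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemmas~\ref{lem:var} and~\ref{lem:index}, it suffices to show that $q\ge0$. With $\tau=\pi\theta/\Theta$,
\begin{equation}
\frac{q[U]}\Theta=4\av{U_\tau^2-(U-\av U)^2}+\Bigl(\frac{\pi^2}{\Theta^2}-4\Bigr)\av{U_\tau^2}+\epsilon\av{gU^2}.
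\label{eq:weak}
\end{equation}
If $f'<0$ and $m$ is proportional to $\rho$, then $\gamma$ is a positive constant and $\pi^2/\Theta^2=4-\gamma$. In this case
\[
q[U]/\Theta=(4-\gamma)\av{U_\tau^2-(U-\av U)^2}+\gamma\av U^2\ge0,
\]
which proves the second assertion.

For the first, fix $z_c=1/\rho_0$ and a small $d>0$, and put $g_n=\av{g(z_c-d\cos\tau)\cos n\tau}$. As $\epsilon\to0$, we have $z\to z_c-d\cos\tau$ and $h\to2d\sin\tau$ uniformly. Integrating Eq.~\eqref{eq:wronskian}, which holds for every admissible $P$, gives
\[
\pi^2/\Theta^2-4=-\epsilon(g_0-g_2)+o(\epsilon).
\]
The first term in Eq.~\eqref{eq:weak} vanishes on the span of $1$ and $\cos\tau$, and is coercive in $H^1$ on the orthogonal complement. The remaining terms are $O(\epsilon)$ as forms on $H^1$. At $U=c_0+c_1\cos\tau$, they equal
\[
\epsilon\bigl(g_0c_0^2+2g_1c_0c_1+g_2c_1^2\bigr)+o(\epsilon)(c_0^2+c_1^2).
\]
It follows that $q$ is positive for small $\epsilon>0$, provided $g_0>0$ and $g_0g_2>g_1^2$. Here $g_0\to g(z_c)>0$ as $d\to0$, and Taylor expansion gives
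\[
g_0g_2-g_1^2=\frac{d^2}8\bigl(gg''-2(g')^2\bigr)(z_c)+o(d^2)
=-\frac{d^2}{16}\,g(z_c)^3\rho_0^3\,m''(\rho_0)+o(d^2).
\]
This is positive for small $d$.
\end{proof}

\section{From Spectral Instability to the Full PDE}
\label{sec:nonlinear}

We adapt the spectral radius argument of Henry \cite{henry} and of Shatah and Strauss \cite{shatah} so that it controls the distance from the whole orbit $\mathcal O$.

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
The operator $-i(L-\partial_y^2)$ is a bounded perturbation of $i\Delta$ on $\mathcal X$ and generates a group. Let $M$ be its time one map. Since $H^2$ is an algebra in two dimensions, the nonlinearity is $C^2$ near $\phi$ in $\mathcal X$. By Duhamel's formula, small perturbations exist for unit time and satisfy
\[
w_{n+1}=Mw_n+O(\|w_n\|^2),\qquad w_n=e^{-i\omega n}\psi(n)-\phi.
\]
The spectral radius $r$ of $M$ exceeds $1$, and $\|M^n\|\le Cr^{3n/2}$. Moreover, $M$ is the identity on $\mathcal T=\operatorname{span}_{\mathbb R}\{\phi',i\phi\}$.

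A spectral point $\nu$ with $|\nu|=r$ lies on the boundary of the spectrum and is an approximate eigenvalue. Given $n_0$, choose a unit vector $\chi$ in the complexification of $\mathcal X$ such that $\|M^n\chi-\nu^n\chi\|\le1$ for $n\le n_0+1$. Then $\|M^n\chi\|\le2r^n$ for these $n$, and
\[
\|(M-1)M^{n_0}\chi\|\ge(r-1)r^{n_0}-2.
\]
For large $n_0$, either the real or the imaginary part $\chi_0$ of $\chi$ therefore satisfies
\[
\dist(M^{n_0}\chi_0,\mathcal T)\ge c\,r^{n_0},\qquad c=\frac{r-1}{4\|M-1\|}.
\]

Take $w_0=\eta r^{-n_0}\chi_0$. If $n\le n_0$ and $\|w_j\|\le3\eta r^{j-n_0}$ for all $j<n$, then
\[
\|w_n-M^nw_0\|\le C\eta^2\sum_{j<n}r^{3(n-1-j)/2+2(j-n_0)}\le C_1\eta^2r^{2(n-n_0)}.
\]
For small $\eta$, independent of $n_0$, this closes the induction. Consequently $\|w_{n_0}\|\le3\eta$ and $\dist(w_{n_0},\mathcal T)\ge c\eta-C_1\eta^2$.

The orbit $\mathcal O$ is a compact $C^2$ surface with tangent plane $\mathcal T$ at $\phi$. The point of $\mathcal O$ nearest to $\phi+w_{n_0}$ lies within $6\eta$ of $\phi$, and hence within $O(\eta^2)$ of $\phi+\mathcal T$. For a fixed small $\eta$, we conclude that $\dist(\psi(n_0),\mathcal O)\ge c\eta/2$. Since $w_0\to0$ as $n_0\to\infty$, the theorem follows.
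\end{proof}

\section{Nonlinearity Families and Their Physical Significance}
\label{sec:families}

\noindent\textbf{Defocusing family.}
Condition (b) holds on every interval if $f'<0$ and $\rho^2|f'(\rho)|$ is log-concave. Indeed, $m$ is then log-convex, so it is convex and cannot be proportional to $\rho$. Each entry in the last column of Table~\ref{tab:families} is a product of log-concave factors. Theorem~\ref{thm:all} therefore applies to every periodic wave of these models, with the restriction to profiles without zeros in the logarithmic case.

\begin{table}[htbp]
\centering
\caption{Defocusing responses covered by Theorem~\ref{thm:all}. The constants $n$ and $c$ are arbitrary positive numbers.}
\label{tab:families}
\begin{tabular}{lll}
\toprule
\textbf{Model} & $f(\rho)$ & $\rho^2|f'(\rho)|$\\
\midrule
Power law & $-\rho^n$ & $n\rho^{n+1}$\\
Logarithmic & $-\log\rho$ & $\rho$\\
Saturable & $-\rho/(1+\rho)$ & $\rho^2/(1+\rho)^2$\\
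Exponentially saturating & $e^{-\rho}-1$ & $\rho^2e^{-\rho}$\\
Cubic--quintic & $-\rho-c\rho^2$ & $\rho^2(1+2c\rho)$\\
Lee--Huang--Yang type & $-\rho-c\rho^{3/2}$ & $\rho^2(1+\frac32c\sqrt\rho)$\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\textbf{Focusing family.}
Reversing the sign of any response in the table gives condition (a). For both signs, the unstable co-periodic wavenumbers fill the interval $(0,k_0)$. Under the smoothness assumption of Theorem~\ref{thm:nonlinear}, the wave is nonlinearly unstable for every transverse period larger than $2\pi/k_0$. That assumption holds for all waves with $J\ne0$ in these models.

\medskip\noindent\textbf{Competing family.}
Responses such as $\rho-\rho^2$ and $\sqrt\rho-\rho$ are focusing at some intensities and defocusing at others. They are analytic for $\rho>0$, so Theorems~\ref{thm:generic} and~\ref{thm:nonlinear} show that almost every wave is nonlinearly unstable. No such response has an open set of stable waves.

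\section{Future Directions}
\label{sec:future}

We have not proved that every periodic wave is unstable for every nonconstant response. A spectrally stable wave with $J>0$ must satisfy both $a_-=b_-$ and $S_P(\ell)\le0$ for all affine $\ell$. Deciding whether any wave meeting these conditions is stable requires other Floquet exponents. Extensions to quasilinear and coupled equations also remain open, because the comparison argument uses the scalar identity $P''=2\gamma-8$.

\section{Conclusions}
\label{sec:conclusions}

For the two dimensional NLS equation, the closed orbits of the reduced system contain enough information to prove instability in the parent PDE. Comparison with a logarithmic reference orbit settles all periodic waves of the standard defocusing models, under a convexity condition that is sharp for co-periodic perturbations. A period doubling mechanism settles almost all waves for every nonconstant analytic response. Neither result restricts the amplitude or period, and both yield nonlinear orbital instability for smooth nonlinearities.

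\section*{Data availability}
All results are analytical. No data or numerical computations were used.

\begin{thebibliography}{99}
\bibitem{sulem} C. Sulem, P.-L. Sulem, The Nonlinear Schr\"odinger Equation, Springer, 1999.
\bibitem{saha} N. Saha, A. Ray, Reduction based dynamical systems analysis of nonlinear wave equations: a review, arXiv preprint, September 2026.
\bibitem{carter} J. D. Carter, H. Segur, Instabilities in the two-dimensional cubic nonlinear Schr\"odinger equation, Phys. Rev. E 68 (2003) 045601.
\bibitem{hakkaev} S. Hakkaev, M. Stanislavova, A. Stefanov, Transverse instability for periodic waves of KP-I and Schr\"odinger equations, arXiv:1012.3065.
\bibitem{natali} G. E. Bittencourt Moraes, F. Natali, Transverse instability of periodic standing waves for the generalized nonlinear Schr\"odinger equation, arXiv:2310.03467.
\bibitem{thelwell} R. J. Thelwell, J. D. Carter, B. Deconinck, Instabilities of one-dimensional stationary solutions of the cubic nonlinear Schr\"odinger equation, arXiv:nlin/0509041.
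\bibitem{ablowitz} M. J. Ablowitz, J. T. Cole, I. Rumanov, On the Whitham system for the (2+1)-dimensional nonlinear Schr\"odinger equation, arXiv:2109.09719.
\bibitem{gallay} Th. Gallay, M. H\u{a}r\u{a}gu\c{s}, Orbital stability of periodic waves for the nonlinear Schr\"odinger equation, J. Dynam. Differential Equations 19 (2007) 825--865.
\bibitem{rousset} F. Rousset, N. Tzvetkov, A simple criterion of transverse linear instability for solitary waves, Math. Res. Lett. 17 (2010) 157--169.
\bibitem{leisman} K. P. Leisman, J. C. Bronski, M. A. Johnson, R. Marangell, Stability of traveling wave solutions of nonlinear dispersive equations of NLS type, arXiv:1910.05392.
\bibitem{audiard} C. Audiard, L. M. Rodrigues, About plane periodic waves of the nonlinear Schr\"odinger equations, arXiv:2105.08341.
\bibitem{vk} N. G. Vakhitov, A. A. Kolokolov, Stationary solutions of the wave equation in a medium with nonlinearity saturation, Radiophys. Quantum Electron. 16 (1973) 783--789.
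\bibitem{grillakis} M. Grillakis, Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations, Comm. Pure Appl. Math. 41 (1988) 747--774.
\bibitem{bmr} S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues, Co-periodic stability of periodic waves in some Hamiltonian PDEs, arXiv:1505.01382.
\bibitem{karlin} S. Karlin, A. Novikoff, Generalized convex inequalities, Pacific J. Math. 13 (1963) 1251--1279.
\bibitem{kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976, Chapter VII.
\bibitem{henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{shatah} J. Shatah, W. Strauss, Spectral condition for instability, Contemp. Math. 255 (2000) 189--198.
\end{thebibliography}
\end{document}
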